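# When are bounds needed? A complete criterion for smooth identification in imperfect experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Noncompliance and nonignorable missingness may or may not prevent the estimation of a causal effect, depending on what else a study records. We consider an arbitrary causal diagram with unmeasured confounding, in which some variables are always observed and the rest are missing together. We give a graphical criterion, checkable in polynomial time, that is necessary and sufficient for a causal effect to be a differentiable function of the observed law. When it holds we obtain an explicit formula. When it fails, there is a law at which no regular asymptotically linear estimator exists. If each confounded group of variables has a single unmeasured cause, the criterion also determines exactly when the tight bounds always collapse to a point. In general it does not: we exhibit an effect that is identified, but by no differentiable formula. This example contradicts a published completeness theorem for recovery from selection bias.

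## 1 Introduction

A randomized experiment is run to learn what an intervention does. Noncompliance confounds the intervention with the outcome, and missing data leave only a selected sample in which to study them. Gabriel, Sjölander and Sachs (2020) derive bounds on the causal risk difference under eight diagrams with one or both of these imperfections. Most trials also record covariates, biomarkers and intermediate outcomes, some of them for every subject. One would therefore like to know, for any diagram, whether the effect can be estimated or whether one must settle for bounds.

Without missing data the answer is known (Shpitser and Pearl, 2006; Huang and Valtorta, 2006). With missing data, Nabi et al. (2020) characterize identification of the joint law of all variables and their missingness indicators, but a causal effect can be identified when that law is not. Recent work on the law of the variables alone gives sufficient conditions (Guo and Nabi, 2026) or necessary ones (Karvanen, 2026). When a single indicator governs missingness, as in Gabriel et al., the problem is also known as recovery from selection bias with external data (Bareinboim et al., 2014). To our knowledge no complete criterion for it has been given.

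The literature on bounds approaches the question from the other side. Linear programming (Balke and Pearl, 1997; Sachs et al., 2023; Bellot, 2026) and polynomial programming (Duarte et al., 2024) produce tight bounds for a given diagram and given state spaces. They do not say which diagrams make bounds unavoidable.

We give a criterion that applies to every diagram, every set of always observed variables, and any sets of interventions and outcomes. It is necessary and sufficient for *smooth* identification, the kind on which the delta method and influence function estimators rely. For a class of diagrams containing all those of Gabriel et al., it is also necessary and sufficient for identification in the ordinary sense. Outside that class we show that the two notions differ, and we do not characterize the ordinary one.

Section 2 gives notation and reviews previous results, and Section 3 describes the methods. The results are stated in Section 4 and applied in Section 5. Section 6 discusses limitations. All proofs are in the supplementary material that follows it.

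## 2 Preliminaries

### 2.1 Notation

Let $V$ be a finite set of measured variables, each with a finite or countable state space. It is partitioned into *always observed* variables $W$ and *censored* variables $M$, which are seen only when a binary indicator $O$ equals 1. Put $V^+=V\cup\{O\}$.

The causal diagram $G$ is a directed acyclic graph on $V^+$ and a set $U$ of unmeasured variables. The members of $U$ have no parents, and $O$ has no children. We write $s\leftrightarrow t$ if $s$ and $t$ share an unmeasured parent. A *model* gives the members of $U$ arbitrary independent distributions and gives each $t\in V^+$ a conditional distribution given its parents. We assume positivity throughout:
$$p(v,O=1)>0\quad\text{for all }v.\tag{1}$$
The *observed law* $P$ is the law of $W$, $O$ and, when $O=1$, $M$. It is equivalent to the pair $p(v,O=1)$ and $p(w)$.

Let $X$ and $Y$ be disjoint subsets of $V$, with $Y$ nonempty. The *effect* is the distribution of the potential outcome $Y(x)$, that is, the collection of probabilities
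$$\psi=p\{Y(x)\in\mathcal A\}$$
for all values $x$ and sets $\mathcal A$. In a trial, taking $X$ to be the treatment received gives the intervention effect, and taking it to be the randomization $R$ gives the assignment effect.

For $T\subseteq V^+$, let $\mathrm{pa}(T)$ denote the measured parents of its members, and define
$$Q[T](v)=E_U\prod_{t\in T}p(v_t\mid v_{\mathrm{pa}(t)},U),$$
with $O$ always evaluated at 1. By (1), $Q[T]>0$. A *sink* of $T$ is a member with no child in $T$. Let $D$ consist of $Y$ and all measured variables with a directed path to $Y$ that avoids $X$. Then
$$p\{Y(x)=y\}=\sum_{v_{D\setminus Y}}Q[D],\tag{2}$$
where the right side is evaluated at $x$ and $y$.

### 2.2 Settings

We distinguish three properties of an effect. Each is required to hold for all state spaces.

* The effect is **identified** if any two models with the same observed law have the same effect. Equivalently, the tight bounds on every $\psi$ always collapse to a point.
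* It is **smoothly identified** if it is identified and every $\psi$ is differentiable in the observed law. That is, for each observed law $P$ there is a linear functional $\lambda$ such that
$$\psi(P')-\psi(P)=\lambda(h)+o(\|h\|_\infty)$$
over observed laws $P'=P(1+h)$ of models for $G$.
* It is **identified by a formula** if it can be computed from $p(v,O=1)$ and $p(w)$ by finitely many products, ratios, convergent sums and substitutions of values.

The $g$-formula, the front-door formula and the expressions derived by do-calculus are formulas in this sense.

### 2.3 Previous results

For empty $W$, Bareinboim and Tian (2015) give an algorithm that returns a formula or fails, and they settle the case without unmeasured confounding. Correa et al. (2019) state that this algorithm is complete in general. Abouei et al. (2024) give a related algorithm for effects within the selected population.

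For general $W$, Correa et al. (2018) characterize identification by covariate adjustment. Correa et al. (2019) give a more general sufficient procedure that combines factors obtained from the two sources of data. Our formula has the same general shape. It rests on the calculus of the factors $Q[T]$ due to Tian and Pearl (2003).

Kivva et al. (2022) showed, for a different identification problem, that completeness proofs must respect positivity. Karvanen (2026) reports a recent proof by Kivva and coauthors that do-calculus is incomplete when arbitrary data sources are combined.

## 3 Methods

### 3.1 Hulls

We use two notions of connectivity. The *districts* of a set are its connected components under $\leftrightarrow$. Two vertices are *linked* if they share an unmeasured parent, or if one is a censored parent of the other. The *blocks* of a set are its connected components under links, so each block is a union of districts. Links reflect the fact that a censored variable acts on $p(w)$ as an unmeasured one does.

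Fix one of the two notions, a connected set $A\subseteq V^+$, and a set $E$ of *exits*. The *hull* of $A$ is the largest connected subset of $V^+$ that contains $A$ and has all its sinks in $A\cup E$. To compute it, start from $V^+$ and repeat the following steps until neither changes the set:

1. Delete a sink that is not in $A\cup E$.
2. Discard all components except the one containing $A$.

Neither step removes a member of any set with the required properties, and the final set has those properties. Hence the hull exists and is found in polynomial time.

We need three hulls.

* $F^+$ is the link hull of $\{O\}$, with no exits. We put $F=F^+\setminus\{O\}$.
* For a district $C$ of $D$, $C^*$ is the $\leftrightarrow$ hull of $C$, with exits $F^+$.
* For a block $B$ of $D$, $\tilde B$ is the link hull of $B$, with no exits.

A district $C$ of $D$ is **clear** if $C^*=C$ and $C\cap F=\emptyset$. A block $B$ of $D$ is **visible** if $\tilde B=B$ and $B$ contains no censored member of $Y$.

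Informally, $F$ consists of the variables whose distribution can be traded against the missingness mechanism without changing the data. For a clear district, $Q[C]$ can be computed without resolving this ambiguity. For a visible block,
$$\bar Q[B]=\sum_{v_{B\cap M}}Q[B]$$
can be computed from $p(w)$ alone.

### 3.2 Perturbation

Nonidentification is usually proved by exhibiting two models with the same observed law and different effects. Result 3 below shows that such a pair need not exist when our criterion fails.

Instead we construct several models with a common observed law and perturb each without changing the effect. A linear combination of the resulting changes in the observed law equals the change produced by a further perturbation, which does alter the effect. No linear derivative is compatible with all of these perturbations.

## 4 Novel results

### 4.1 Smooth identification

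**Result 1:**
For every $G$, $W$, $X$ and $Y$, the following are equivalent.

(i) Every district of $D$ is clear or lies in a visible block.

(ii) The effect is identified by a formula.

(iii) The effect is smoothly identified.

When they hold,
$$p\{Y(x)=y\}=\sum\ \prod_{B}\bar Q[B]\ \prod_{C}Q[C].\tag{3}$$
Here $B$ ranges over the visible blocks and $C$ over the districts outside them. The sum is over the variables of $D\setminus Y$ not already summed in some $\bar Q[B]$. Formulas for all factors are given in Section S1. If (i) fails and $F\cap W=\emptyset$, then (iii) fails already for finite state spaces.

The condition $F\cap W=\emptyset$ holds when $W$ is empty or contains only randomized assignments. Result 1 is unchanged if the data are $p(v\mid O=1)$ and $p(w)$, as in the selection bias literature. The unknown constant $p(O=1)$ cancels in (3), and necessity is proved for the richer data.

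The result has a direct statistical meaning. Under (i), with finite state spaces, sample proportions in (3) give an estimator to which the delta method applies. Conversely, suppose an estimator is regular and asymptotically linear at $P$, with influence function $\varphi$. By Le Cam's third lemma (van der Vaart, 1998), $\psi$ then has derivative $E_P(\varphi h)$ along every path $P(1+\varepsilon h)$ in the model with $h$ bounded. This is linear in $h$, which is what our proof excludes. So if (i) fails, there is a law at which no such estimator exists.

### 4.2 Ordinary identification

**Result 2:**
Suppose that any two members of the same district of $V^+$ share an unmeasured parent. Then the effect is identified if and only if (i) holds.

This covers all diagrams without unmeasured confounding and all diagrams with one unmeasured cause per district. Some such assumption is needed.

**Result 3:**
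Let $W$ be empty, and let $G$ have the edges
$$Z_1\to X\leftarrow Z_2,\qquad X\to Y,\qquad K_1\to O\leftarrow K_2,$$
$$Y\leftrightarrow Z_1\leftrightarrow K_1\leftrightarrow Z_2\leftrightarrow K_2\leftrightarrow X,$$
with a separate unmeasured variable for each bidirected edge. The effect of $X$ on $Y$ is identified, even from $p(v\mid O=1)$, but it is not smoothly identified.

The reason is a form of double robustness. Adjusting for $(Z_1,Z_2)$ after reweighting on $K_1$ and $K_2$ is valid if either of the two marginal laws used is correct. Neither law is identified. But given two models that fit the data, we can take one law from each, and the adjusted value must equal the effect in both.

By Result 3, no algorithm that returns formulas is complete for ordinary identification under (1), even with finite state spaces and no external data. This applies to do-calculus. It also applies to the algorithm of Bareinboim and Tian (2015), contrary to the completeness theorem of Correa et al. (2019).

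### 4.3 Bounds

When (i) fails, the same calculations give bounds. For a district $C$ of $D$, put $\ell[C]=Q[C]$ if $C$ is clear. Otherwise let $\ell[C]$ be the supremum of $Q[C^*\cup F^+]$ over the variables outside $C\cup\mathrm{pa}(C)$. Let $l_x(y)$ be the right side of (3) with $\ell[C]$ in place of $Q[C]$.

**Result 4:**
In every diagram, $l_x(y)$ is a function of the observed law and
$$l_x(y)\le p\{Y(x)=y\}\le 1-\sum_{y'\ne y}l_x(y').$$
The two bounds coincide when (i) holds.

These bounds use the monotonicity of $Q[T]$ in $T$, as do the inequalities of Kang and Tian (2006). They are valid but need not be tight.

## 5 Comparison and examples

If $W=V$, then $F$ contains only always observed variables and blocks are districts. Condition (i) reduces to $\tilde B=B$ for every block, which is the hedge criterion of Shpitser and Pearl (2006). If $W$ is empty and there is no unmeasured confounding, (i) says that no member of $D$ is an ancestor of $O$, as in Bareinboim and Tian (2015).

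In all eight diagrams of Gabriel et al., the outcome is a censored parent of $O$, so (i) fails. For their Figure 1c, Result 4 gives $l_x(y)=p(y,O=1\mid x)$, which yields the best/worst case bounds. For their Figures 2c–2e it gives $l_x(y)=\max_r p(x,y,O=1\mid R=r)$, which yields the first four terms of each of their tight bounds.

The criterion can also guide what a trial should record. Consider
$$R\to X\to Z\to S\to Y,\qquad X\leftrightarrow Y,\qquad Z\to O,$$
where $Z$ is a drug concentration that drives drop-out and $S$ is a downstream marker. Suppose $W=\{R,X,S\}$, so missingness is nonignorable. Then $F=\{Z\}$, the block $\{Z,S\}$ is visible, and the district $\{Y\}$ is clear. The effect is identified, and equals
$$\sum_s p(s\mid x)\sum_{x'}p(x')\,p(y\mid x',s,O=1).$$
If either $X$ or $S$ is also censored, the block containing $Z$ is no longer visible. By Result 2 the effect is then not identified.

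## 6 Discussion

Results 1 and 2 allow an investigator to decide from the diagram, before collecting data, whether to plan for point estimation or for bounds. Like other completeness theorems, they concern all laws and all state spaces. When (i) fails, the effect may still be determined at particular laws, for example under a rank condition.

Three questions remain open. First, when $F$ meets $W$ our counterexamples use integer-valued variables, and we do not know whether finite state spaces always suffice. Second, Result 3 shows that ordinary identification in unrestricted diagrams requires a different criterion. Third, we have treated one missingness indicator, whereas drop-out at several visits requires a nested sequence of them.

## Supplementary material

### S1 Sufficiency in Result 1

Three facts follow from the definition of $Q$.

* $Q[T]$ depends only on the variables in $T\cup\mathrm{pa}(T)$.
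* $Q[T]=Q[T']\,Q[T\setminus T']$ if $T'$ is a union of districts of $T$.
* $Q[T\setminus\{t\}]=\sum_{v_t}Q[T]$ if $t\ne O$ is a sink of $T$.

Call a set *closed* if it contains every censored parent of its members. Deleting a sink or discarding blocks preserves closedness. For closed $S\subseteq V$ put $\bar Q[S]=\sum_{v_{S\cap M}}Q[S]$. The first lemma is a version of the factorization lemma of Tian and Pearl (2003).

**Lemma 1.**

(a) Let $A\subseteq S\subseteq V^+$, with $O\notin S\setminus A$ and no arrow from $S\setminus A$ to $A$. If $S'$ is a union of districts of $S$, then $Q[S']/Q[S'\cap A]$ has a formula in terms of $Q[S]/Q[A]$.

(b) Let $S\subseteq V$ be closed, and obtain $S'$ by deleting a sink or discarding blocks. Then $\bar Q[S']$ has a formula in terms of $\bar Q[S]$.

*Proof.* (a) List $S\setminus A$ in topological order as $t_1,\dots,t_k$, and put $S_i=A\cup\{t_1,\dots,t_i\}$. The factor $Q[A]$ involves no $t_i$, so successive sums give every $Q[S_i]/Q[A]$. For $t_i\in S'$, factorization gives
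$$\frac{Q[S_i]}{Q[S_{i-1}]}=\frac{Q[S_i\cap S']}{Q[S_{i-1}\cap S']}.$$
Multiply over these $i$.

(b) Deleting a censored sink leaves $\bar Q$ unchanged, and deleting an always observed sink sums over it. For blocks, take $A=\emptyset$ and $S_i$ as above. Every $\bar Q[S_i]$ is obtained by deleting sinks. Since there is no link between $S'$ and $S\setminus S'$, we have $\bar Q[S_i]=\bar Q[S_i\cap S']\,\bar Q[S_i\setminus S']$. Conclude as in (a). ∎

We say that a quantity *has a formula* if it has one in terms of $Q[V^+]=p(v,O=1)$ and $\bar Q[V]=p(w)$. In computing $\tilde B$ we may delete $O$ first, so Lemma 1(b) shows that $\bar Q[\tilde B]$ has a formula.

Let $V^+=F_0\supset F_1\supset\dots\supset F_n=F^+$ be the successive sets in the computation of $F^+$. They are all closed.

**Lemma 2.** Every $Q[F_j]$ has a formula.

*Proof.* By Lemma 1(b), every $\bar Q[F_j\setminus\{O\}]$ has a formula. We use induction on $j$. If step $j$ deletes a sink, sum over it. Otherwise it discards a union of blocks $N$, and $\bar Q[N]$ has a formula by Lemma 1(b). We have $Q[F_j]=Q[N]\,Q[F_{j+1}]$, and $Q[F_{j+1}]$ involves no censored member of $N$. Therefore
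$$Q[F_{j+1}]=\sum_{v_{N\cap M}}Q[F_j]\Big/\bar Q[N].\qquad∎$$

**Lemma 3.** For each district $C$ of $D$, the ratio $Q[C^*]/Q[C^*\cap F^+]$ has a formula.

*Proof.* We show that for every set $T$ met in computing $C^*$, all the ratios
$$\rho_j(T)=\frac{Q[T\cap F_j]}{Q[T\cap F^+]},\qquad j=0,\dots,n,$$
have formulas. The lemma is the case $T=C^*$, $j=0$. For $T=V^+$ use Lemma 2.

Suppose a sink $t\notin C\cup F^+$ is deleted from $T$. The denominator is unchanged and does not involve $v_t$. The new ratio is therefore $\sum_{v_t}\rho_j(T)$ if $t\in F_j$, and $\rho_j(T)$ otherwise.

Suppose $T$ is replaced by one of its districts $T'$. Since $\rho_n=1$, it suffices to obtain
$$\frac{Q[T'\cap F_j]}{Q[T'\cap F_{j+1}]}\quad\text{from}\quad\frac{Q[T\cap F_j]}{Q[T\cap F_{j+1}]}=\frac{\rho_j(T)}{\rho_{j+1}(T)}$$
for each $j<n$. If $F_{j+1}$ arises by deleting a sink, apply Lemma 1(a) with $S=T\cap F_j$ and $A=T\cap F_{j+1}$. If it arises by discarding $N$, the two ratios are $Q[T'\cap N]$ and $Q[T\cap N]$, and Lemma 1(a) applies with $A=\emptyset$. ∎

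**Proof that (i) implies (ii).** Factor $Q[D]$ in (2) over blocks. The censored members of a visible block $B$ are not in $Y$ and occur in no other factor. Summing over them replaces $Q[B]$ by $\bar Q[B]$, which gives the identity (3). Each $\bar Q[B]=\bar Q[\tilde B]$ has a formula. Under (i) every remaining district $C$ is clear, so $Q[C]$ has a formula by Lemma 3. ∎

If $p(v,O=1)$ is known only up to a constant, all the $Q[F_j]$ are multiplied by that constant and the ratios $\rho_j$ are unaffected.

**Proof that (ii) implies (iii).** Let $P'=P(1+h)$. Consider the positive expressions $\phi$ for which
$$\phi(P')=\phi(P)\{1+\lambda_\phi(h)+O(\|h\|_\infty^2)\},$$
where $\lambda_\phi$ is linear and $\lambda_\phi(h)=O(\|h\|_\infty)$, with both estimates uniform in the free variables of $\phi$. They include $p(v,O=1)$ and $p(w)$, and the property is preserved by products, ratios and substitutions. It is also preserved by convergent sums, since the relative change of a sum is a weighted average of the relative changes of its terms. ∎

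### S2 Three constructions

From now on each variable is a vector of *components*, generated one at a time. A component is either *recorded*, and so part of the value of the variable, or *private*. Its *inputs* are the earlier components of the same variable, the recorded components of the measured parents, and the unmeasured parents. Any choice of conditional laws for the components given their inputs defines a model for $G$. A variable with no recorded component is constant. A *fair sign* is uniform on $\{-1,1\}$.

A *term* consists of a nonempty set $\Sigma$ of components, whose vertices form a $\leftrightarrow$-connected set, and a bounded function $f_\sigma$ for each $\sigma\in\Sigma$. The function $f_\sigma$ depends on $\sigma$ and its inputs, and has conditional mean zero given the inputs. The *value* of the term is $\prod_\sigma f_\sigma$.

The next lemma adapts the parity constructions of Shpitser and Pearl (2006) and the perturbations of Evans (2018).

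**Lemma 4.** Take a model and finitely many terms with values $f_1,\dots,f_k$. For all small $\varepsilon_1,\dots,\varepsilon_k$ there is a model for $G$ in which the original components and unmeasured variables have density
$$\sum_J\prod_{j\in J}\varepsilon_jf_j\tag{4}$$
relative to their original law. Here $J$ ranges over families of terms with pairwise disjoint sets of components, including the empty family. Under an intervention on $X$, the same holds with the terms that meet $X$ omitted.

Terms that are only link-connected may also be used. This adds recorded signs at censored vertices, which are summed out in (4). The statement about interventions then holds when the added signs at $X$ are set independently and fairly.

*Proof.* For term $j$ choose a spanning tree on $\Sigma_j$ whose edges join components at the same vertex or at adjacent vertices. Give each edge a new independent fair sign that is an input to both ends. Make it private if the ends are at the same vertex, and part of a shared unmeasured parent if there is one. Otherwise one end is at a censored parent of the other, and the sign is recorded at that parent.

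Let $\xi_{j\sigma}$ be the product of the signs on the edges of tree $j$ at $\sigma$. Multiply the conditional law of $\sigma$ by
$$1+\sum_{j:\,\sigma\in\Sigma_j}\delta_{j\sigma}\,\xi_{j\sigma}\,f_{j\sigma},$$
where $|\delta_{j\sigma}|=|\varepsilon_j|^{1/|\Sigma_j|}$ and $\prod_\sigma\delta_{j\sigma}=\varepsilon_j$. This factor has conditional mean one and is positive for small $\varepsilon_j$, so we obtain a model.

Expand the product of these factors. Each monomial assigns each component to at most one term. Its average over the new signs vanishes unless every tree edge has both or neither of its ends assigned to its term. So each term receives all of its components or none, which gives (4). An intervention removes the factors at $X$, and a term meeting $X$ can then no longer receive all its components. ∎

The second construction carries a signal from a district to the outcome while hiding it from $W$.

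**Lemma 5.** Let $C$ be a district of $D$ lying in a block $B$ that is not visible. There is a positive model on $V$, with finite state spaces, containing private independent fair signs $b_c$ at each $c\in C$ and recorded signs $d_y$ at each $y\in Y$, such that $\beta=\prod_{c\in C}b_c$ satisfies

(a) $E(\beta\mid W)=0$;

(b) $E\{\beta\prod_{y\in Y}d_y(x)\}\ne0$ for some $x$.

*Proof.* Start with independent fair signs: the private $b_c$, generated first, and recorded $d_t$ for $t\in D$ and $r_t$ for $t\in\tilde B\setminus B$. Let each $s\in D\setminus Y$ choose a child in $D$, and put
$$e_t=d_t\prod_{s\text{ choosing }t}d_s.$$
The map from $d$ to $e$ is triangular, so the $e_t$ are independent fair signs. Also $\prod_{t\in D}e_t=\prod_{y\in Y}d_y$. Write $e_S=\prod_{t\in S}e_t$.

For each block $B'$ of $D$ take the link-connected term on $\{d_t:t\in B'\}$ with functions $e_t$, multiplied by $b_t$ when $t\in C$. Its value is $e_{B'}$ if $B'\ne B$ and $\beta e_B$ if $B'=B$. Give each a small coefficient $\delta>0$. With these terms alone, the density (4) is
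$$(1+\delta\beta e_B)\prod_{B'\ne B}(1+\delta e_{B'}).\tag{5}$$

If $\tilde B=B$, we use this model. Then $B$ contains a censored $y\in Y$, and $d_y$ occurs in (5) only through $e_B$. Summing over $d_y$ removes the dependence on $\beta$, which proves (a).

If $\tilde B\ne B$, we add one more term. Take the term for $B$ and adjoin the components $r_t$, with functions $r_t$. Each $t\in\tilde B\setminus B$ has a child in $\tilde B$, and we multiply the function at one such child by $r_t$. Each $r_t$ now occurs twice, so the value is again $\beta e_B$. Give this term the coefficient $-\delta$. It overlaps the term for $B$ and no other, so the first factor of (5) becomes 1, which proves (a).

In the second case $\tilde B$ meets $X$. Otherwise every member would have a directed path to $B$ avoiding $X$, so $\tilde B$ would be a link-connected subset of $D$ and would equal $B$. Hence, in both cases, the density is (5) when all components of $X$ are set to independent fair signs. Under (5), $E(\beta\prod_y d_y)=\delta^k$, where $k$ is the number of blocks. This is an average over $x$, so (b) follows. ∎

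The third construction shows that the mechanism of any member of $F$ can be changed without changing the data.

**Lemma 6.** For each $t\in F$ there are two models satisfying (1), indexed by $a\in\{0,1\}$, with the same $p(w)$ and the same $p(u,v,O=1)$. They contain a component $\sigma_t$ of $t$ and a bounded function $\eta_t$ of $\sigma_t$ and its inputs. In model $a$, the conditional mean of $\eta_t$ given the inputs is a constant $\mu_{ta}$, and $\mu_{t0}\ne\mu_{t1}$. If $F\cap W=\emptyset$, the state spaces can be finite.

*Proof.* Choose a spanning tree of links on $F^+$. For $s\in F$ let $\pi(s)$ be its neighbour in the direction of $O$. Separately, choose a child $c(s)\in F^+$ of $s$. Following $c$ always leads to $O$.

For each $s\in F$ introduce integer variables $n_s$ and $u_s$. The first is noise at $s$. The second is an input to both $s$ and $\pi(s)$: it is part of a shared unmeasured parent, or is recorded at whichever of the two is a censored parent of the other. In model $a$ all these variables are independent, with probabilities proportional to $\exp\{-(k-a)^2/2\}$ for $k\in\mathbb Z$.

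Working from the leaves of the tree, define the integers
$$\alpha_s=-1-\sum_{\pi(r)=s}(1-\alpha_r).$$
Record at $s$ the component
$$\sigma_s=n_s+\alpha_su_s+\sum_{\pi(r)=s}(1-\alpha_r)u_r+\sum_{c(r)=s}\sigma_r.$$
The map $(n,u)\mapsto(\sigma,u)$ is a bijection of $\mathbb Z^{2|F|}$, so every configuration has positive probability. Adding 1 to every $n_s$ and $u_s$ turns model 0 into model 1. By the choice of $\alpha_s$, it leaves every $\sigma_s$ unchanged. The $\sigma_s$ are the only components recorded in $W$, so the two models have the same $p(w)$.

The quantity
$$\Gamma=\sum_{\pi(r)=O}(1-\alpha_r)u_r+\sum_{c(r)=O}\sigma_r$$
is a function of the inputs of $O$. Repeated substitution gives $\Gamma=\sum_{s\in F}(n_s+u_s)$. The likelihood ratio of model 1 to model 0 is therefore $\Lambda=\exp(\Gamma-|F|)$. Let $O=1$ with probability $\Lambda/(1+\Lambda)$ in model 0 and $1/(1+\Lambda)$ in model 1. Then $p(u,v,O=1)$ is positive and the same in both.

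Take $\eta_t$ to be the indicator that $n_t=0$. It is a function of $\sigma_t$ and its inputs, and $\mu_{t1}=e^{-1/2}\mu_{t0}>0$.

If $F\cap W=\emptyset$, use instead a binary Markov chain along a directed path in $F$ from $t$ to a parent of $O$. In model 0 it starts uniformly, and each state is copied with probability $3/4$. In model 1 its law is multiplied by a positive nonconstant function $\Lambda$ of the last state with mean one. This is again a Markov chain, with a different initial law. Define $O$ as above, and let $\eta_t=\sigma_t$ be the first state. ∎

### S3 Necessity in Results 1 and 2

Suppose (i) fails, so some district $C$ is not clear and lies in a block that is not visible. Put $T=C^*$ and $K=T\cap F$. We use only the following properties:

$(\ast)$ The set $T$ is $\leftrightarrow$-connected and contains $C$, and $K\subseteq T\cap F$. Every member of $T_0=T\setminus(C\cup K\cup\{O\})$ has a child in $T$. Either $T\ne C$ or $K\ne\emptyset$.

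**Base models.** For $a\in\{0,1\}^K$, form a model $\mathcal M_a$ by concatenating the components of these independent parts:

* the model of Lemma 5;
* for each $t\in K$, a separate copy of model $a_t$ of Lemma 6 for $t$;
* a recorded fair sign $r'_t$ at each $t\in T_0$, and a private fair sign $\omega$ at $O$.

Set $O=1$ when $\omega=1$ and the indicators of all the copies equal 1. These models satisfy (1) and have the same $p(w)$. On the event $O=1$ they have the same joint law of all variables. In particular they have a common observed law $P$.

**Perturbations.** We use two terms in $\mathcal M_a$. The first has components and functions $b_c$ for $c\in C$, so its value is $\beta$. The second has

* the components $b_c$ for $c\in C$, with functions $b_c$;
* for $t\in K$, the component $\sigma_t$ of the copy for $t$, with function $\eta_t-\mu_{ta_t}$;
* the components $r'_t$ for $t\in T_0$, with functions $r'_t$;
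* if $O\in T$, the component $\omega$, with function $\omega$.

In addition, for each $t\in T_0$ we multiply one function at a child of $t$ in $T$ by $r'_t$. The vertices of this term are exactly $T$. Its value is $\beta\gamma_a\omega_T$, where
$$\gamma_a=\prod_{t\in K}(\eta_t-\mu_{ta_t}),$$
and $\omega_T$ is $\omega$ if $O\in T$ and 1 otherwise. The two terms overlap. Lemma 4 therefore gives models $\mathcal M_a(\varepsilon,\varepsilon')$, satisfying (1), with density
$$1+\varepsilon\beta+\varepsilon'\beta\gamma_a\omega_T$$
relative to $\mathcal M_a$.

**The observed law.** By Lemma 5(a) and the independence of the parts, $p(w)$ does not depend on $\varepsilon$ or $\varepsilon'$. When $O=1$ we have $\omega_T=1$, so $p(v,O=1)$ changes by
$$\varepsilon\,E(\beta;\,V=v,O=1)+\varepsilon'E(\beta\gamma_a;\,V=v,O=1).$$
These expectations can be taken in any of the base models. The change in $p(w,O=0)$ is minus the sum of these changes over the censored variables.

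The observed law is thus $P(1+\varepsilon h+\varepsilon'h_a)$, where $h$ does not depend on $a$. Both $h$ and $h_a$ are bounded, being conditional expectations of bounded variables. With $|a|=\sum_ta_t$,
$$\sum_a(-1)^{|a|}\gamma_a=\prod_{t\in K}(\mu_{t1}-\mu_{t0})=:\kappa\ne0,$$
and hence
$$\sum_a(-1)^{|a|}h_a=\kappa h.\tag{6}$$

**The effect.** Take $x$ from Lemma 5(b), with the other components of $X$ set arbitrarily, and let $\psi=p\{\prod_yd_y(x)=1\}$. We claim that in $\mathcal M_a(\varepsilon,\varepsilon')$,
$$\psi=\psi_0+c_0\varepsilon,\tag{7}$$
where $\psi_0$ and $c_0\ne0$ do not depend on $a$.

By Lemmas 4 and 5(b), we need only show that the coefficient of $\varepsilon'$ is zero. If $T$ meets $X$, the second term is omitted under the intervention. Suppose it does not. Then $K\ne\emptyset$ or $O\in T$. For otherwise every member of $T$ has a directed path in $T$ to $C$, so $T\subseteq D$ and $T=C$, contrary to $(\ast)$. Thus, under the intervention, $\gamma_a\omega_T$ is a nonempty product of independent factors with mean zero. It is independent of $\beta$ and the $d_y$, which proves (7).

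**Proof that (iii) implies (i).** If $\psi$ had a derivative $\lambda$ at $P$, then (7) would give $\lambda(h)=c_0$ and $\lambda(h_a)=0$ for every $a$. Applying $\lambda$ to (6) gives $0=\kappa c_0$, a contradiction. All state spaces are finite when $F\cap W=\emptyset$. This completes the proof of Result 1. ∎

**Proof of Result 2.** Sufficiency follows from Result 1. Suppose (i) fails. If $C^*\cap F$ is empty, keep $T=C^*$ and $K=\emptyset$. Otherwise choose $t\in C^*\cap F$, and take $T=C\cup\{t\}$ and $K=\{t\}$. This set is connected by the assumption on districts, so $(\ast)$ holds in both cases.

If $K$ is empty, there is one base model and (6) says $h_a=h$. Then $\mathcal M_a(\varepsilon,-\varepsilon)$ and $\mathcal M_a(0,0)$ have the same observed law. If $K=\{t\}$, then (6) says $h_0=\kappa h+h_1$. Then $\mathcal M_0(0,\varepsilon)$ and $\mathcal M_1(\kappa\varepsilon,\varepsilon)$ have the same observed law. In each case (7) shows that the two effects differ. ∎

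### S4 Proof of Result 3

Here $D=\{Y\}$ and $F=\{K_1,K_2\}$. The block $\{Y\}$ contains a censored outcome, so it is not visible. The set $V$ is $\leftrightarrow$-connected and has sinks $Y$, $K_1$ and $K_2$, so the district $\{Y\}$ is not clear. By Result 1 the effect is not smoothly identified, even for finite state spaces.

Now let $p$ and $p'$ be two models with the same law of $V$ given $O=1$. Since $O$ depends only on $K_1$ and $K_2$, assumption (1) shows that they have the same conditional law $q(z_1,z_2,x,y\mid k_1,k_2)$. In both models $K_1$ and $K_2$ are independent. Define
$$H(z_1,z_2,x,y)=\sum_{k_1,k_2}p'(k_1)\,p(k_2)\,q(z_1,z_2,x,y\mid k_1,k_2),$$
$$\Phi=\sum_{z_1,z_2}H(z_1,z_2)\,H(y\mid x,z_1,z_2).$$
Number the unmeasured variables $U_1,\dots,U_5$ along the bidirected path from $Y$ to $X$.

First, $H$ is a margin of $p$ reweighted by $p'(k_1)/p(k_1)$. Summing out $K_1$ leaves a weight $g(U_2,U_3)$ with mean one. After summing out $K_2$, the variable $U_5$ affects only $X$, and $U_4$ affects only $Z_2$. Hence
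$$H=p(x\mid z_1,z_2)\,E\{g(U_2,U_3)\,p(z_1\mid U_1,U_2)\,p(z_2\mid U_3)\,p(y\mid x,U_1)\}.$$
The expectation equals $H(z_1,z_2)H(y\mid x,z_1,z_2)$. Summing over $z_1$ and $z_2$ gives
$$\Phi=E\,p(y\mid x,U_1)=p\{Y(x)=y\}.$$

Second, $H$ is a margin of $p'$ reweighted by $p(k_2)/p'(k_2)$. Summing out $K_2$ leaves a weight $g'(U_4,U_5)$ with mean one, and summing out $K_1$ separates $U_2$ from $U_3$. Hence
$$H=E'\{p'(z_1\mid U_1)\,p'(y\mid x,U_1)\}\;E'\{g'(U_4,U_5)\,p'(z_2\mid U_4)\,p'(x\mid z_1,z_2,U_5)\}.$$
It follows that $H(z_1)=p'(z_1)$, and that $H(y\mid x,z_1,z_2)$ is the first expectation divided by $p'(z_1)$. Therefore
$$\Phi=E'p'(y\mid x,U_1)=p'\{Y(x)=y\}.$$
The two models have the same effect. ∎

### S5 Proof of Result 4

By maximality of $C^*$, no bidirected edge joins it to $F^+\setminus C^*$. Therefore
$$Q[C^*\cup F^+]=Q[F^+]\,\frac{Q[C^*]}{Q[C^*\cap F^+]},$$
which has a formula by Lemmas 2 and 3. So $l_x(y)$ is a function of the observed law.

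Conditional probabilities are at most one, so $Q[C^*\cup F^+]\le Q[C]$. The right side depends only on $C\cup\mathrm{pa}(C)$, and hence $\ell[C]\le Q[C]$. The identity (3) holds whether or not (i) does, which gives the lower bound. Applying the lower bound to the other values of $Y$ gives the upper bound. Under (i), $\ell[C]=Q[C]$ for every district in (3), so the bounds coincide. ∎

## References

Abouei, A. M., Mokhtarian, E., Kiyavash, N. and Grossglauser, M. (2024). Causal effect identification in a sub-population with latent variables. *NeurIPS*. arXiv:2405.14547.

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *J. Amer. Statist. Assoc.* 92.

Bareinboim, E. and Tian, J. (2015). Recovering causal effects from selection bias. *AAAI*.

Bareinboim, E., Tian, J. and Pearl, J. (2014). Recovering from selection bias in causal and statistical inference. *AAAI*.

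Bellot, A. (2026). A graphical criterion for linear causal bounds. arXiv:2611.33950.

Correa, J. D., Tian, J. and Bareinboim, E. (2018). Generalized adjustment under confounding and selection biases. *AAAI*.

Correa, J. D., Tian, J. and Bareinboim, E. (2019). Identification of causal effects in the presence of selection bias. *AAAI*.

Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. *J. Amer. Statist. Assoc.* 119.

Evans, R. J. (2018). Margins of discrete Bayesian networks. *Ann. Statist.* 46.

Gabriel, E. E., Sjölander, A. and Sachs, M. C. (2020). Nonparametric bounds for causal effects in imperfect randomized experiments. arXiv:2010.05220.

Guo, A. and Nabi, R. (2026). Weighting-based identification and estimation in graphical models of missing data. arXiv:2602.10969.

Huang, Y. and Valtorta, M. (2006). Pearl's calculus of intervention is complete. *UAI*.

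Kang, C. and Tian, J. (2006). Inequality constraints in causal models with hidden variables. *UAI*.

Karvanen, J. (2026). Proving nonidentifiability in causal inference and missing data problems by extending elementary constructions. arXiv:2612.11242.

Kivva, Y., Mokhtarian, E., Etesami, J. and Kiyavash, N. (2022). Revisiting the general identifiability problem. *UAI*. arXiv:2206.01081.

Nabi, R., Bhattacharya, R. and Shpitser, I. (2020). Full law identification in graphical models of missing data: completeness results. *ICML*. arXiv:2004.04872.

Sachs, M. C., Jonzon, G., Sjölander, A. and Gabriel, E. E. (2023). A general method for deriving tight symbolic bounds on causal effects. *J. Comput. Graph. Statist.* 32.

Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Tian, J. and Pearl, J. (2003). On the identification of causal effects. Technical Report R-290-L, UCLA.

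van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
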